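\documentclass[11pt]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fb}{\overline{\F}_q}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\FT}{\mathsf{F}}
\newcommand{\tH}{\widetilde{H}}
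\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ty}{ty}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{$\PGL_n$-character stacks and character-sheaves on $\SL_n$:\\ a short proof of the Letellier--Scognamiglio formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letellier and Scognamiglio found a function of two variables with two remarkable specializations. The first gives the intersection $E$-polynomials of generic $\PGL_n$-character stacks with coefficients in local systems, and the corresponding convolution products on $\PGL_n(\F_q)$. The second gives the multiplicities in generic products of character-sheaves on $\SL_n$. We give a short proof of these results, for all Jordan types and, for the $E$-polynomials, in every genus. No earlier result on character varieties or on tensor product multiplicities is used. Both specializations come from a single elementary lemma on Euler products of symmetric functions.
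\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a reductive group. A formula of Frobenius expresses the number of $G(\F_q)$-local systems on a punctured Riemann surface, with prescribed local monodromies, as a sum over the irreducible characters of $G(\F_q)$. Hausel and Rodriguez-Villegas \cite{HRV} evaluated this sum for $\GL_n$ and one central monodromy, and deduced the $E$-polynomial of the character variety from a theorem of Katz.
\bigskip

Hausel, Letellier and Rodriguez-Villegas \cite{HA} treated generic semisimple monodromies. Their answer is the specialization at $(\sqrt q,1/\sqrt q)$ of a function $\HH(z,w)$ built from Macdonald polynomials, and they found that the specialization at $(0,\sqrt q)$ is a tensor product multiplicity for $\GL_n(\F_q)$. Letellier extended the first statement to the intersection cohomology attached to arbitrary conjugacy classes \cite{L1}, and the second to arbitrary generic tuples of characters \cite{L2}. Scognamiglio \cite{S1}\cite{S2} expressed non-generic counts as plethystic exponentials of generic ones. For groups other than $\GL_n$, see \cite{Mereb}\cite{KNWG}.
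\bigskip

Letellier and Scognamiglio \cite{LS} established the two specializations for the dual pair $(\PGL_n,\SL_n)$, where conjugacy classes can carry non-trivial equivariant local systems. The purpose of this paper is to give a simpler proof of their result, which we now recall.
\bigskip

Let $(K,\kappa)$ be $(\C,\C)$ or $(\Fb,\Ql)$, and write $F$ for the standard Frobenius in the second case. Fix $g\geq0$, $k\geq 1$, conjugacy classes $\cC_1,\dots,\cC_k$ of $\PGL_n(K)$, and conjugacy classes $C_1,\dots,C_k$ of $\GL_n(K)$ lifting them, with $\prod_i\det C_i=1$. We suppose that $(\cC_1,\dots,\cC_k)$ is \emph{generic} (Definition \ref{def-generic}). If $K=\Fb$, we suppose that $n\mid q-1$ and that the eigenvalues of the $C_i$ lie in $\F_q^\times$. These are the hypotheses of \cite[\S5.5, \S8.2]{LS}. There the product of the determinants is required to be an $n$-th power, and rescaling $C_k$ makes it $1$.

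The character stack is $\mathcal M=[X/\PGL_n]$, where
$$
X=\Big\{(A_1,B_1,\dots,A_g,B_g,x_1,\dots,x_k)\in\PGL_n^{2g}\times\prod_i\overline{\cC}_i\ \Big|\ \prod_j[A_j,B_j]\,x_1\cdots x_k=1\Big\}.
$$

\subsection{Local systems and the three formulas}

For a conjugacy class $C$ of $\GL_n$, put $A(C)=\{y\in K^\times\mid yC=C\}\subseteq\bm\mu_n$. Then $C$ is a Galois covering with group $A(C)$ of its image $\cC$ in $\PGL_n$, so a character $\chi$ of $A(C)$ defines a local system $\mathcal L_\chi$ on $\cC$. It also defines a character-sheaf $\mathcal X_{\cC,\chi}$ on $\SL_n$ (see \S\ref{sec-cs}). Put
$$
\bA=\prod_iA(C_i),\qquad\bH=\{y\in\bA\mid y_1\cdots y_k=1\},\qquad d_i=|A(C_i)|,\qquad\iota=\frac n{\lcm(d_1,\dots,d_k)}.
$$
For $\chi=(\chi_1,\dots,\chi_k)\in\widehat{\bA}$, the product $\boxtimes_i\mathcal L_{\chi_i}$ gives a local system $\mathcal E_\chi$ on the open part of $\mathcal M$ where $x_i\in\cC_i$ for all $i$. Its intersection $E$-polynomial is
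$$
IE(\mathcal M,\mathcal E_\chi;t)=\sum_{i,j}(-1)^i\dim\Gr^W_jIH^i_c(\mathcal M,\mathcal E_\chi)\,t^{j/2}.
$$

Let $\bm\omega$ be the type of $(C_1,\dots,C_k)$, let $d_{\bm\omega}=(g-1)n^2+1+\frac12\sum_i\dim C_i$, and write $o(y)$ for the tuple of the orders of $y_1,\dots,y_k$. Consider
\begin{equation}\label{Hchi}
\HH^\chi_g(z,w):=\frac n{|\bA|}\sum_{y\in\bH}\chi(y)\,\HH_{g,\bm\omega_{o(y)}}(z,w)=\frac{\iota}{|\bA|}\sum_{r_1\mid d_1,\dots,r_k\mid d_k}\Delta^{s_\chi}_r\,\HH_{g,\bm\omega_r}(z,w).
\end{equation}
The notation is explained in Section \ref{sec-comb}. The second expression is the one used in \cite{LS}, and the equality is Lemma \ref{lem-delta}.

\begin{theorem}[{\cite[Theorems 1.1.2, 1.2.1, 1.2.3]{LS}}]\label{main}
Let $\chi\in\widehat{\bA}$.

\noindent (i) For $K=\C$ or $K=\Fb$, and any $g\geq0$,
$$
IE(\mathcal M,\mathcal E_\chi;t)=\frac{t^{d_{\bm\omega}}}{(t-1)^{2g}}\,\HH_g^\chi\Big(\sqrt t,\frac1{\sqrt t}\Big).
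$$
(ii) For $K=\Fb$ and $g=0$,
$$
\Big\langle\X_{\IC(\overline{\cC}_1,\mathcal L_{\chi_1})}*\cdots*\X_{\IC(\overline{\cC}_k,\mathcal L_{\chi_k})},1_1\Big\rangle_{\PGL_n(\F_q)}=q^{d_{\bm\omega}}\,\HH_0^\chi\Big(\sqrt q,\frac1{\sqrt q}\Big)=IE(\mathcal M,\mathcal E_\chi;q).
$$
(iii) For $K=\Fb$,
$$
\Big\langle\X_{\mathcal X_{\cC_1,\chi_1}}\cdots\X_{\mathcal X_{\cC_k,\chi_k}},1\Big\rangle_{\SL_n(\F_q)}=\HH_0^\chi(0,\sqrt q).
$$
\end{theorem}

Here $\X_{\mathcal F}$ is the characteristic function (trace of Frobenius) of $\mathcal F$, and $1_1$ is the indicator function of the identity. As $\HH^\chi_0$ depends only on $\bm\omega$, the $d_i$ and $\chi$, the number in (ii) is also given by the complex character stack with the same data. The conjecture of \cite{LS} on the full mixed Poincar\'e series is not considered here.

\subsection{Comments on the proof}

The proof in \cite{LS}, which is the only one we know of, has four main ingredients. We replace them as follows.

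\begin{itemize}
\item It quotes the two formulas for $\GL_n$, namely \cite[Theorem 4.14]{L1} and \cite[Theorem 6.10.1]{L2}, which rest on the character sums of \cite{HA}. We prove what is needed from one lemma (Lemma \ref{key}). The sum over characters and the sum over conjugacy classes are both Euler products. Expanding either one gives a sum over set partitions, and genericity kills every term but one.
\item It extends Katz's theorem to equivariant intersection cohomology, using resolution of singularities and the results of de Cataldo and Migliorini on the decomposition theorem. We compute the stalks first, so that Katz's original theorem suffices.
\item It quotes from \cite{L1} the compatibility of intersection complexes with restriction to the representation variety, proved there with resolutions. We deduce it from a tangent space computation (Lemma \ref{transversal}).
\item It analyses character-sheaves on $\SL_n$ through a Mackey formula for quotient stacks and an equivalence of categories of Laumon and Letellier. We average Deligne--Lusztig characters over a coset in the Weyl group.
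\end{itemize}

Besides the formalism of weights and standard identities on symmetric functions, we quote four classical theorems: Katz's theorem (\ref{katz}), the character table of $\GL_n(\F_q)$ (\ref{green}), the local intersection cohomology of unipotent classes (\ref{lusztig}), and the characteristic function of a complex induced from a torus (\ref{shoji}).
\bigskip

Several ideas are borrowed. From \cite{LS} we keep the covering with group $\bA$, the replacement of a twisted Frobenius by a non-split conjugacy class, and the passage from $\SL_n$ to $\GL_n$ by reciprocity. The generating series, and the fact that genericity produces a plethystic logarithm, are due to \cite{HRV}\cite{HA}. Our derivation of this fact uses the Hopf algebra description of the characters of $\GL_n(\F_q)$ \cite[Chapter IV]{Mac}\cite{Zel}, and is close in spirit to the exponential formulas of \cite{S1}\cite{S2}.

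\subsection{Structure of the paper}

\begin{itemize}
\item Sections \ref{sec-weights} and \ref{sec-comb} contain the preliminaries on weights and on symmetric functions.
\item Section \ref{sec-GL} proves the lemma on Euler products and applies it twice to $\GL_n(\F_q)$.
\item Sections \ref{sec-PGL} and \ref{sec-SL} treat the sheaves on $\PGL_n$ and on $\SL_n$ respectively.
\item Section \ref{sec-main} deduces Theorem \ref{main}, and Section \ref{sec-ex} checks an example.
\end{itemize}

\section{Preliminaries on weights}\label{sec-weights}

\subsection{Twisted $E$-polynomials}

A \emph{mixed complex} is a complex of mixed Hodge modules \cite{Saito}, with scalars extended to $\C$, if $K=\C$. It is a mixed $\ell$-adic complex defined over $\F_q$ if $K=\Fb$. Intersection complexes are placed in degree $0$ and weight $0$ on the open stratum.

Let $\mathcal F$ be a mixed complex on a variety $Z$, and let $y$ be an automorphism of finite order of $(Z,\mathcal F)$, commuting with $F$ if $K=\Fb$. Put
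$$
E^y(Z,\mathcal F;t)=\sum_{i,j}(-1)^i\Tr\big(y\mid\Gr^W_jH^i_c(Z,\mathcal F)\big)\,t^{j/2}.
$$
We omit $y$ if $y=1$ and $\mathcal F$ if $\mathcal F=\kappa$. We use two standard properties.

\begin{itemize}
\item[(E1)] $E^y$ is additive on distinguished triangles. In particular, if $y$ permutes the strata of a stratification, $E^y$ can be computed from the cohomology sheaves of $\mathcal F$ on the strata, and only the $y$-stable strata contribute.
\item[(E2)] If $G$ is a connected linear group and $\pi:Z\to[Z/G]$ is the quotient map, then $E(Z,\pi^*\mathcal F;t)=E(G;t)\,E([Z/G],\mathcal F;t)$. Indeed, the sheaves $R^i\pi_!\kappa$ are pulled back from $BG$, hence constant.
\end{itemize}

Recall also that $E(\PGL_n;q)=|\PGL_n(\F_q)|$.

\subsection{Counting points}

\begin{theorem}[{Katz \cite[Theorem 6.1.2]{HRV}}]\label{katz}
Let $Z$ be a separated scheme of finite type over a finitely generated subring $\mathcal O\subset\C$. If $N$ is a polynomial such that $|Z(\F_Q)|=N(Q)$ for every homomorphism from $\mathcal O$ to a finite field $\F_Q$, then $E(Z_\C;t)=N(t)$.
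\end{theorem}

Equivariant versions are known, see \cite{DiL}\cite{GWZ}\cite{LRV}. The one we need follows from the theorem itself.

\begin{lemma}\label{twistedkatz}
Let $\mathcal O$ be a finitely generated subring of $\C$ if $K=\C$, and $\mathcal O=\F_q$ if $K=\Fb$. Let a finite cyclic group $\Gamma$ act freely on a quasi-projective $\mathcal O$-scheme $Z$. Suppose that for each $y\in\Gamma$ there is $N_y\in\Q(t)$, depending only on the order of $y$, such that
$$
|Z(\overline{\F}_Q)^{yF_Q}|=N_y(Q)
$$
for every $\mathcal O\to\F_Q$, where $F_Q$ is the Frobenius over $\F_Q$. Then $E^y(Z_K;t)=N_y(t)$.
\end{lemma}

\begin{proof}
Each $N_y$ takes integer values at infinitely many integers, so it is a polynomial.

Let $K=\Fb$. The trace formula gives $N_y(q^m)=\sum_\beta c_\beta\beta^m$ for all $m\geq1$, where $c_\beta$ is the alternating trace of $y$ on the generalized $\beta$-eigenspaces of $F$ in $H^\bullet_c(Z_K)$. The functions $m\mapsto\beta^m$ are linearly independent. So $c_{q^j}$ is the coefficient of $t^j$ in $N_y$, and the other $c_\beta$ vanish.

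Let $K=\C$. For a subgroup $\Gamma'\subseteq\Gamma$, the quotient $Z/\Gamma'$ has cohomology $H^\bullet_c(Z_\C)^{\Gamma'}$ and has $|\Gamma'|^{-1}\sum_{y\in\Gamma'}N_y(Q)$ points over $\F_Q$. By Theorem \ref{katz},
$$
\sum_{y\in\Gamma'}\big(E^y(Z_\C;t)-N_y(t)\big)=0.
$$
The weight filtration is defined over $\Q$, so each summand depends only on the order of $y$. By induction on $|\Gamma'|$ they all vanish.
\end{proof}

\section{Partitions, types and symmetric functions}\label{sec-comb}

\subsection{Conjugacy classes and types}\label{sec-types}

For a conjugacy class $C$ of $\GL_n(K)$ and $a\in K^\times$, let $\lambda_C(a)$ be the partition formed by the sizes of the Jordan blocks with eigenvalue $a$. We have $C'\subseteq\overline C$ if and only if $\lambda_{C'}(a)\unlhd\lambda_C(a)$ for all $a$. With $n(\lambda)=\sum_i(i-1)\lambda_i$,
\begin{equation}\label{dim}
\tfrac12\dim C=\tbinom n2-\sum_an(\lambda_C(a)).
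\end{equation}

A \emph{type} of size $n$ is a multiset $\omega=\{(e_j,\omega^j)\}$ of pairs (positive integer, non-empty partition) with $\sum_je_j|\omega^j|=n$. Transposing the partitions gives $\omega'$. Put $\varepsilon(\omega)=(-1)^{n-\sum_j|\omega^j|}$, and $\varepsilon(\bm\tau)=\prod_i\varepsilon(\tau_i)$ for a $k$-tuple $\bm\tau$ of types. Types arise in two ways.

\begin{itemize}
\item Let $\Phi$ be the set of $F$-orbits in $\Fb^\times$. If $C$ is $F$-stable, then $C^F$ is a single conjugacy class of $\GL_n(\F_q)$ and $\lambda_C$ is a function on $\Phi$. The type of $C$ is $\{(|f|,\lambda_C(f))\}$, where $f$ runs over the orbits of eigenvalues.
\item If $y\in A(C)$ has order $r$, put $\omega(C,y)=\{(r,\lambda_C(a))\}$, where $a$ runs over the eigenvalues modulo $\langle y\rangle$.
\end{itemize}

For $y\in\bA$, the tuple $(\omega(C_i,y_i))_i$ depends only on $\bm\omega=(\omega(C_i,1))_i$ and on $r=o(y)$. It is denoted by $\bm\omega_r$. Now $(-1)^{n-n/r_i}$ is the signature of multiplication by $y_i$ on $\bm\mu_n$. Hence
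\begin{equation}\label{sign}
\varepsilon(\bm\omega_{o(y)})=1\qquad\text{for }y\in\bH.
\end{equation}

\begin{definition}\label{def-generic}
A $k$-tuple of conjugacy classes of $\GL_n$ is \emph{generic} if the product of their determinants is $1$ and if, for $0<m<n$, no product formed from $m$ eigenvalues of each class (counted with multiplicity) equals $1$. The tuple $(\cC_1,\dots,\cC_k)$ is \emph{generic} if $(C_1,\dots,C_{k-1},\zeta C_k)$ is generic for all $\zeta\in\bm\mu_n$.
\end{definition}

\begin{remark}[{cf. \cite[\S3.4]{LS}}]\label{twist}
Let $C$ have its eigenvalues in $\F_q^\times$, let $y\in A(C)$ and let $\alpha^{q-1}=y$. Then $F(\alpha x)=\alpha\cdot yF(x)$. So $\alpha C$ is $F$-stable of type $\omega(C,y)$, and multiplication by $\alpha$ is a bijection $C^{yF}\to(\alpha C)^F$.

Genericity involves only the eigenvalues. Therefore $(\alpha_1C'_1,\dots,\alpha_kC'_k)$ is generic whenever $C'_i\subseteq\overline C_i$ and $\alpha_1\cdots\alpha_k\in\bm\mu_n$.
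\end{remark}

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions, with its power sums $p_m$, Schur functions $s_\lambda$ and Hall pairing $\langle\,,\rangle$. We extend the pairing bilinearly to other scalars, and multiplicatively to tensor products. Let $\psi_d$ be the ring homomorphism which sends $p_m$ to $p_{dm}$ and raises the parameters $t,z,w$ to the power $d$. For $c\in\Q(t)$, the $\Q(t)$-algebra map $p_m\mapsto c(t^m)p_m$ is written $u\mapsto u[c\,\mathbf x]$. It is self-adjoint and commutes with $\psi_d$.

Given a family $(u_\lambda)$ indexed by partitions, put $u_\omega=\prod_j\psi_{e_j}(u_{\omega^j})$ for a type $\omega$, and $u_{\bm\tau}=\prod_iu_{\tau_i}(\mathbf x_i)$ for a $k$-tuple of types.
\bigskip

Let $\tK_{\lambda\nu}(t)=t^{n(\nu)}K_{\lambda\nu}(t^{-1})$ be the modified Kostka polynomial, which vanishes unless $\nu\unlhd\lambda$. Let $\mathsf z_\nu(t)$ be the polynomial giving the order of the centralizer of a unipotent matrix of Jordan type $\nu$. Writing $h(b)$ for the hook length of a box $b$, put
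$$
\tH_\nu=\sum_\lambda\tK_{\lambda\nu}(t)s_\lambda,\qquad U_\nu=\frac{\tH_\nu}{\mathsf z_\nu(t)},\qquad\mathsf h_\lambda(t)=t^{-n(\lambda)}\prod_{b\in\lambda}(1-t^{h(b)}).
$$
In terms of Hall--Littlewood functions, $U_\nu=t^{-n(\nu)}P_\nu[\mathbf x/(t-1);t^{-1}]$, see \cite[II.1, III.4]{Mac}. The expansion $s_\lambda=\sum_\nu K_{\lambda\nu}P_\nu$ therefore reads
\begin{equation}\label{kostka}
\sum_\nu\tK_{\lambda\nu}(t)\,U_\nu=s_\lambda\Big[\frac{\mathbf x}{t-1}\Big].
\end{equation}

\subsection{The functions $\HH_{g,\tau}$}

Let $\tH_\lambda(\mathbf x;z,w)$ be the modified Macdonald polynomial, and let $a,l$ be the arm and leg lengths of a box. Following \cite{HA}\cite{L1}, put
$$
\Omega_g(z,w)=\sum_\lambda\ \prod_{b\in\lambda}\frac{(z^{2a+1}-w^{2l+1})^{2g}}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})}\ \prod_{i=1}^k\tH_\lambda(\mathbf x_i;z^2,w^2),
$$
$$
\HH_{g,\bm\tau}(z,w)=\varepsilon(\bm\tau)\,(z^2-1)(1-w^2)\,\big\langle\Log\Omega_g(z,w),s_{\bm\tau'}\big\rangle,
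$$
where $\Log=\sum_{d\geq1}\frac{\mu(d)}d\,\psi_d\circ\log$ and $\mu$ is the M\"obius function. (The symbol $\Log$ is missing from the corresponding display in \cite[\S3.6]{LS}.)

We have the standard specializations $\tH_\lambda(\mathbf x;0,t)=\tH_\lambda$ and $\tH_\lambda(\mathbf x;t,t^{-1})=\mathsf h_\lambda(t)s_\lambda[\mathbf x/(1-t)]$, see \cite[\S2.3]{HA}. The product over the boxes equals $1/\mathsf z_\lambda(t)$ at $(0,\sqrt t)$ if $g=0$, and equals $(t^{-|\lambda|}\mathsf h_\lambda(t)^2)^{g-1}$ at $(\sqrt t,1/\sqrt t)$. So if we put
$$
\Theta=\sum_\lambda\frac1{\mathsf z_\lambda(t)}\prod_{i=1}^k\tH_\lambda(\mathbf x_i),\qquad\Xi=\sum_\lambda t^{(1-g)|\lambda|}\,\mathsf h_\lambda(t)^{2g-2+k}\prod_{i=1}^ks_\lambda(\mathbf x_i),
$$
then $\Omega_0(0,\sqrt t)=\Theta$ and $\Omega_g(\sqrt t,1/\sqrt t)=\Xi[\mathbf x/(1-t)]$, with the substitution made in each $\mathbf x_i$. Since $\varepsilon(\bm\tau)s_{\bm\tau'}=(-1)^{kn}s_{\bm\tau}[-\mathbf x]$, we get
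\begin{align}
\HH_{0,\bm\tau}(0,\sqrt t)&=\varepsilon(\bm\tau)\,(t-1)\,\langle\Log\Theta,s_{\bm\tau'}\rangle,\label{pure}\\
\HH_{g,\bm\tau}\Big(\sqrt t,\frac1{\sqrt t}\Big)&=(-1)^{kn}\,\frac{(t-1)^2}t\,\Big\langle\Log\Xi,s_{\bm\tau}\Big[\frac{\mathbf x}{t-1}\Big]\Big\rangle.\label{euler}
\end{align}

\subsection{The coefficients $\Delta^s_r$}

Identify the $n$-th roots of unity in $K$ and in $\kappa$. Write $\chi_i(y)=y^{s_i}$ and $s_\chi=(s_1,\dots,s_k)$, and put $d'=\lcm(d_1,\dots,d_k)$. The coefficients of \cite[\S5.5.2]{LS} are
$$
\Delta^s_r=\sum_{j=0}^{d'-1}\prod_{i=1}^kc_{r_i}(s_i+j),\qquad c_m(s)=\varphi(m)\,\frac{\mu(m/\gcd(m,s))}{\varphi(m/\gcd(m,s))}.
$$
By H\"older's classical formula, $c_m(s)$ is the Ramanujan sum $\sum y^s$ over the primitive $m$-th roots of unity $y$.

\begin{lemma}\label{lem-delta}
The two expressions in (\ref{Hchi}) are equal. Moreover $\HH_g^{\chi}=\HH_g^{\chi^{-1}}$.
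\end{lemma}

\begin{proof}
We have
$$
\Delta_r^{s_\chi}=\sum_{y\in\bA,\ o(y)=r}\chi(y)\sum_{j=0}^{d'-1}(y_1\cdots y_k)^j=d'\sum_{y\in\bH,\ o(y)=r}\chi(y),
$$
and $\iota d'=n$. The last assertion follows from $o(y)=o(y^{-1})$.
\end{proof}

\section{Characters of $\GL_n(\F_q)$ and Euler products}\label{sec-GL}

In this section $q$ is any prime power, and $C,D,D_1,\dots,D_k$ are $F$-stable conjugacy classes of $\GL_n(\Fb)$, not necessarily split.

\subsection{The character table}

Put $M_l=\F_{q^l}^\times$. Fix generators $\gamma_l\in M_l$ compatible with the norms $N_{l/e}:M_l\to M_e$, and an embedding $\Fb^\times\subset\Ql^\times$. The formula $(\gamma_l^i,\gamma_l^j)_l=\gamma_l^{ij}$ defines a perfect symmetric pairing $M_l\times M_l\to\Ql^\times$, and
\begin{equation}\label{norm}
(a,b)_l=(N_{l/e}\,a,b)_e\qquad\text{for }e\mid l,\ a\in M_l,\ b\in M_e.
\end{equation}

Let $\cB=\Ql\otimes\bigotimes_{f\in\Phi}\Lambda(\mathbf x_f)$. For $a\in M_l$ with orbit $f$, put $p_{l,a}=p_{l/|f|}(\mathbf x_f)$ and give it degree $l$. These elements, with $a$ taken up to $F$, freely generate $\cB$. Define algebra homomorphisms $\FT:\cB\to\cB$ and $\ty:\cB\to\Ql\otimes\Lambda$ by
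$$
\FT(p_{l,a})=\sum_{b\in M_l}(a,b)_l\,p_{l,b},\qquad\ty(p_{l,a})=p_l.
$$
The number $\langle\FT p_{l,a},p_{l,b}\rangle=\sum_{j\in\Z/l}(a,b^{q^j})_l$ is symmetric in $a$ and $b$. The pairing of two products of power sums is the permanent of the pairings of their factors. Hence $\FT$ is self-adjoint.
\bigskip

For $u\in\Q(t)\otimes\Lambda$, let $u^{(f)}$ be $u$ in the variables $\mathbf x_f$, with $t=q^{|f|}$. (All our rational functions have their poles at $0$ and at roots of unity.) Given a family $(u_\lambda)$, put $u_C=\prod_fu^{(f)}_{\lambda_C(f)}$. This defines $s_C,\tH_C,U_C\in\cB$, the numbers $\mathsf z_C,\mathsf h_C$, and, from the family $(s_{\lambda'})$, an element $s'_C$. The centralizer in $\GL_n(\F_q)$ of an element of $C^F$ has order $\mathsf z_C$. If $C$ has type $\tau$, then $\ty(u_C)=u_\tau|_{t=q}$.

Let $\cB_C\subset\cB$ be the subspace of elements homogeneous of degree $|\lambda_C(f)|$ in each $\mathbf x_f$. It contains $s'_C$ and $U_C$. It is spanned by the products $\prod_cp_{l_c,a_c}$ such that the $a_c^{q^j}$, for all $c$ and all $j\in\Z/l_c$, are the $n$ eigenvalues of $C$.

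Finally, for $u\in\cB$ of degree $n$, let $R[u]$ be the class function on $\GL_n(\F_q)$ whose value on $C^F$ is $\langle\FT u,\tH_C\rangle$.

\begin{theorem}[{\cite{Green}, \cite[IV.4--6]{Mac}, \cite{LuSr}}]\label{green}
(a) $R[\prod_cp_{l_c,a_c}]$ is the Deligne--Lusztig character attached to the torus $\prod_cM_{l_c}$ and to its character $\prod_c(a_c,\cdot)_{l_c}$.

\noindent (b) Up to sign, the $R[s_D]$ are the irreducible characters of $\GL_n(\F_q)$, each occurring once, and $|\GL_n(\F_q)|/R[s_D](1)=(-1)^nq^{\binom n2}\,\mathsf h_D$.
\end{theorem}

Macdonald's version of $\FT$ has an extra factor $(-1)^{l-1}$, which only transposes the partitions and changes signs. By (a) and (\ref{norm}), for $\beta\in\F_q^\times$ and $x\in\GL_n(\F_q)$,
\begin{equation}\label{central}
R[s'_C](\beta x)=(\det C,\beta)_1\,R[s'_C](x),\qquad R[s'_{\beta C}](x)=(\beta,\det x)_1\,R[s'_C](x).
\end{equation}

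\subsection{Generic coefficients of an Euler product}

We apply $\FT$, $\ty$ and $u\mapsto u^{(f)}$ factor by factor to $k$-fold tensor products.

\begin{lemma}\label{key}
Let $\Omega=1+\Omega^1+\Omega^2+\cdots$, where $\Omega^m\in\Q(t)\otimes\Lambda^{\otimes k}$ is homogeneous of degree $m$ in each $\mathbf x_i$ and has no pole at $q,q^2,\dots$. If $(D_1,\dots,D_k)$ is generic and $u\in\cB_{D_1}\otimes\cdots\otimes\cB_{D_k}$, then
$$
\Big\langle\prod_{f\in\Phi}\Omega^{(f)},\FT u\Big\rangle=(q-1)\,\big\langle(\Log\Omega)|_{t=q},\ty u\big\rangle.
$$
\end{lemma}

\begin{proof}
By linearity we may take $u=\prod_{c\in S}p_{l_c,a_c}$, where $S=S_1\sqcup\dots\sqcup S_k$ and a power sum indexed by $c\in S_i$ is placed in the $i$-th tensor factor. For $J\subseteq S$ put $v_J=\prod_{c\in J}\FT p_{l_c,a_c}$. Put $L=\sum_f(\log\Omega)^{(f)}$, so that the Euler product is $\exp L$.

Multiplication is adjoint to the coproduct, for which the $\FT p_{l,a}$ are primitive. Thus $\langle PQ,v_S\rangle=\sum_{J\subseteq S}\langle P,v_J\rangle\langle Q,v_{S\setminus J}\rangle$ for all $P,Q$, and so
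\begin{equation}\label{exp}
\langle\exp L,v_S\rangle=\sum_{\pi}\prod_{J\in\pi}\langle L,v_J\rangle,
\end{equation}
where $\pi$ runs over the set partitions of $S$.

Fix $J\neq\varnothing$. As $(\log\Omega)^{(f)}$ involves only the variables attached to $f$,
\begin{equation}\label{LJ}
\langle L,v_J\rangle=\sum_d\Sigma_d\,\Big\langle(\log\Omega)|_{t=q^d},\prod_{c\in J}p_{l_c/d}\Big\rangle,\qquad\Sigma_d=\sum_{|f|=d}\ \prod_{c\in J}\ \sum_{b\in f}(a_c,b)_{l_c},
\end{equation}
where $d$ runs over the common divisors of the $l_c$, $c\in J$. By homogeneity this vanishes unless $m=\sum_{c\in J\cap S_i}l_c$ is independent of $i$, which we now assume. Choose a base point $b$ in $f$, in $d$ ways, and detect the elements of degree exactly $d$ by M\"obius inversion. With (\ref{norm}) this gives
$$
\Sigma_d=\frac1d\sum_{j\in\{0,\dots,d-1\}^J}\ \sum_{e\mid d}\mu(d/e)\sum_{b\in M_e}\Big(\prod_{c\in J}N_{l_c/e}\big(a_c^{q^{j_c}}\big),\,b\Big)_e.
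$$
The first argument of the pairing is a product of $m/e$ eigenvalues of each $D_i$. By genericity it equals $1$ exactly when $m/e=n$, that is, when $J=S$ and $e=1$. In all other cases the sum over $b$ is zero. Hence $\Sigma_d=0$ if $J\neq S$, and $\Sigma_d=(q-1)\mu(d)\,d^{|S|-1}$ if $J=S$.

So (\ref{exp}) reduces to $\langle L,v_S\rangle$. The adjoint of $p_l\mapsto p_{dl}$ is the algebra map which sends $p_l$ to $d\,p_{l/d}$ if $d\mid l$, and to $0$ otherwise. Therefore (\ref{LJ}) becomes
\[
\langle L,v_S\rangle=(q-1)\sum_{d\geq1}\frac{\mu(d)}d\Big\langle(\psi_d\log\Omega)|_{t=q},\prod_{c\in S}p_{l_c}\Big\rangle.\qedhere
\]
\end{proof}

\subsection{Tensor products and convolution}

For a $k$-tuple $\bm\tau$ of types of size $n$, put
$$
N_{\bm\tau}(t)=(-1)^{kn}\,t^{(g-1)n^2+k\binom n2}\,(t-1)^2\,\langle\Log\Xi,U_{\bm\tau}\rangle.
$$
The following formulas are due to \cite{HA}\cite{L1}\cite{L2}. Both are instances of the lemma.

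\begin{prop}\label{GL}
Let $(D_1,\dots,D_k)$ be generic of type $\bm\tau$.

\noindent (a) $\big\langle R[s'_{D_1}]\cdots R[s'_{D_k}],1\big\rangle_{\GL_n(\F_q)}=\varepsilon(\bm\tau)\,\HH_{0,\bm\tau}(0,\sqrt q)$.

\noindent (b) The equation $\prod_j[A_j,B_j]\,x_1\cdots x_k=1$ has $|\PGL_n(\F_q)|\,N_{\bm\tau}(q)$ solutions with $A_j,B_j\in\GL_n(\F_q)$ and $x_i\in D_i^F$.
\end{prop}

\begin{proof}
(a) Summing over the conjugacy classes, the left-hand side is
$$
\sum_C\frac1{\mathsf z_C}\prod_i\langle\tH_C,\FT s'_{D_i}\rangle=\Big\langle\prod_f\Theta^{(f)},\FT(s'_{D_1}\otimes\cdots\otimes s'_{D_k})\Big\rangle.
$$
Apply Lemma \ref{key} and (\ref{pure}).

(b) By the formula of Frobenius (see \cite[\S3.1]{HA}), the number of solutions divided by $|\GL_n(\F_q)|$ is
$$
\sum_\rho\Big(\frac{|\GL_n(\F_q)|}{\rho(1)}\Big)^{2g-2+k}\prod_i\frac{\rho(D_i^F)}{\mathsf z_{D_i}},
$$
where $\rho$ runs over the irreducible characters. The summand is unchanged by $\rho\mapsto-\rho$, so we may take $\rho=R[s_D]$. As $\FT$ is self-adjoint, $\rho(D_i^F)/\mathsf z_{D_i}=\langle s_D,\FT U_{D_i}\rangle$. By Theorem \ref{green}(b) the sum equals
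$$
(-1)^{kn}\,q^{(g-1)n^2+k\binom n2}\Big\langle\prod_f\Xi^{(f)},\FT(U_{D_1}\otimes\cdots\otimes U_{D_k})\Big\rangle.
$$
Apply Lemma \ref{key} again.
\end{proof}

\section{$\PGL_n$-character stacks}\label{sec-PGL}

We return to the hypotheses of the introduction. Put
$$
G=\PGL_n,\qquad Y=G^{2g}\times\prod_i\overline{\cC}_i,\qquad\widetilde Y=G^{2g}\times\prod_i\overline C_i.
$$
Let $m:Y\to G$ be the map $\prod_j[A_j,B_j]\,x_1\cdots x_k$, so that $X=m^{-1}(1)$. For $\chi\in\widehat{\bA}$, let $\mathcal L_\chi$ be the local system $\kappa\boxtimes\mathcal L_{\chi_1}\boxtimes\cdots\boxtimes\mathcal L_{\chi_k}$ on $Y^\circ=G^{2g}\times\prod_i\cC_i$.

\subsection{Restriction of intersection complexes}

The argument below is the usual one for transversal slices. The tangent computation is the one which proves smoothness in \cite{HRV}\cite{HA}.

\begin{lemma}\label{transversal}
We have $\IC(Y,\mathcal L_\chi)|_X\cong\IC(X,\mathcal E_\chi)$ as mixed complexes.
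\end{lemma}

\begin{proof}
Let $\Gamma=G^{2g+k}$ act on $Y$, by translation on the first $2g$ coordinates and by conjugation on the others. We claim that for $x\in X$ the map $\gamma\mapsto m(\gamma x)$ has surjective differential at $1$.

Let $\xi\in\mathfrak g^*=\mathfrak{sl}_n$ annihilate the image. We show, from left to right in the product $m(x)$, that $\xi$ is fixed by every coordinate of $x$. Suppose that it is fixed by the coordinates in the preceding factors. If the next factor is $x_i$, then $\xi$ annihilates $(1-\Ad x_i)\mathfrak g$, so $x_i$ fixes $\xi$. If it is $[A,B]$, varying $A$ and $B$ shows in the same way that $\xi$ is fixed by $ABA^{-1}$ and by $ABA^{-1}(AB)^{-1}$, hence by $A$ and $B$.

Now lift the coordinates of $x$ to matrices, with $x_i\in\overline C_i$. Then $\prod_j[A_j,B_j]\,x_1\cdots x_k\in\bm\mu_n$. These matrices have no common invariant subspace other than $0$ and $K^n$, since taking determinants on it would contradict genericity. So $\xi$ is a scalar of trace zero. As $n\neq0$ in $K$, we get $\xi=0$, which proves the claim.

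The map $\Gamma\times Y\to G\times Y$, $(\gamma,v)\mapsto(m(\gamma^{-1}v),v)$, is a morphism between smooth $Y$-schemes. By the claim and the fibrewise criterion, it is smooth at the points above $\{1\}\times Y$. Its base change to $\{1\}\times Y$ is the action map $a:\Gamma\times X\to Y$, which is therefore smooth of constant relative dimension. It follows that $X$ is equidimensional, that $X\cap Y^\circ$ is smooth and dense in $X$, and that
$$
a^*\IC(Y,\mathcal L_\chi)=\IC(\Gamma\times X,a^*\mathcal L_\chi)=\kappa\boxtimes\IC(X,\mathcal E_\chi),
$$
because $\mathcal L_\chi$ is $\Gamma$-equivariant. Restrict to $\{1\}\times X$.
\end{proof}

The matrices with a given determinant form a $\bm\mu_n$-torsor over $G$. So the projection $p:\widetilde Y\to Y$ is finite. Over $Y^\circ$ it is an $\bA$-torsor. Finite direct images commute with intermediate extension, so $\IC(Y,\mathcal L_\chi)$ is the $\chi$-isotypic part of $p_*\IC(\widetilde Y)$. Put
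$$
Z=p^{-1}(X),\qquad\mathcal I=\IC(\widetilde Y)|_Z.
$$
By the lemma and base change,
\begin{equation}\label{isotypic}
\IC(X,\mathcal E_\chi)=\IC(Y,\mathcal L_\chi)|_X=\Big(\frac1{|\bA|}\sum_{y\in\bA}\chi(y)^{-1}y\Big)\,p_*\mathcal I.
\end{equation}

\subsection{Twisted stalks}

\begin{theorem}[{Lusztig \cite{Lu81}}]\label{lusztig}
Let $O_\lambda$ be the unipotent class of Jordan type $\lambda$. The stalk of $\IC(\overline O_\lambda)$ at the Jordan matrix of type $\nu$ vanishes in odd degrees. In degree $2j$ it is a sum of $m_j$ copies of $\kappa(-j)$, where $\sum_jm_jt^j=t^{-n(\lambda)}\tK_{\lambda\nu}(t)$.
\end{theorem}

The assertion on weights holds over both fields. Indeed, up to shift and twist the stalk is a summand of the cohomology of a Springer fibre \cite{BM}, and this fibre is paved by affine spaces \cite{Spa}.

\begin{lemma}\label{stalk}
Let $C$ be one of the $C_i$, let $y\in A(C)$, and let $C'\subseteq\overline C$ be a $y$-stable class. On $C'$, the odd cohomology sheaves of $\IC(\overline C)$ vanish, and the one of degree $2j$ is $V^j\otimes\kappa(-j)$ for a representation $V^j$ of $\langle y\rangle$. The polynomials $P^y_{C'}(t)=\sum_j\Tr(y\mid V^j)\,t^j$ satisfy
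$$
\sum_{C'\subseteq\overline C,\ yC'=C'}P^y_{C'}(t)\,U_{\omega(C',y)}=t^{\frac12\dim C-\binom n2}\,s_{\omega(C,y)}\Big[\frac{\mathbf x}{t-1}\Big].
$$
\end{lemma}

\begin{proof}
Centralizers in $\GL_n$ are connected, so the cohomology sheaves are constant on $C'$. The connected group $\GL_n$ acts trivially on their global sections.

Put $n_a=|\lambda_C(a)|$, $L=\prod_a\GL_{n_a}$ and $S=\prod_aa\overline O_{\lambda_C(a)}\subset L$. The decomposition into generalized eigenspaces gives $\overline C=\GL_n\times^LS$. So $\IC(\overline C)|_S$ is the exterior product of the $\IC(\overline O_{\lambda_C(a)})$. Its stalk at the Jordan matrix $x\in S\cap C'$ is a tensor product of stalks described by Theorem \ref{lusztig}. This gives the first assertion.

Compose $y$ with the conjugation which moves the block $a$ to the block $ya$, for every $a$. This does not change the action on $V^j$. The composite preserves $S$, permutes its factors $\overline O_{\lambda_C(a)}$ in cycles of length $r=o(y)$, and fixes $x$. If a space in even degrees has Poincar\'e polynomial $P(t)$, the cyclic permutation of its $r$-th tensor power has graded trace $P(t^r)$. Hence
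$$
P^y_{C'}(t)=\prod_{a\bmod\langle y\rangle}\psi_r\Big(t^{-n(\lambda_C(a))}\tK_{\lambda_C(a)\lambda_{C'}(a)}(t)\Big).
$$
Choosing $C'$ amounts to choosing one partition $\nu\unlhd\lambda_C(a)$ for each $a$ modulo $\langle y\rangle$. So the required sum is a product over these $a$, and we conclude by (\ref{kostka}) and (\ref{dim}).
\end{proof}

\subsection{Twisted $E$-polynomials of the covering}

\begin{prop}\label{cover}
Let $y\in\bA$. Then $E^y(Z,\mathcal I;t)=0$ if $y\notin\bH$, and
$$
E^y(Z,\mathcal I;t)=n\,E(G;t)\,\frac{t^{d_{\bm\omega}}}{(t-1)^{2g}}\,\HH_{g,\bm\omega_{o(y)}}\Big(\sqrt t,\frac1{\sqrt t}\Big)\qquad\text{if }y\in\bH.
$$
If $K=\Fb$, then moreover $\sum_{v\in Z^{yF}}\Tr(yF\mid\mathcal I_v)=E^y(Z,\mathcal I;q)$.
\end{prop}

\begin{proof}
A commutator in $G$ has a canonical lift to $\SL_n$. So $m$ lifts to $\widetilde m:\widetilde Y\to\SL_n$, and $Z$ is the disjoint union of the $Z_\zeta=\widetilde m^{-1}(\zeta)$ for $\zeta\in\bm\mu_n$. Both $y$ and $yF$ send $Z_\zeta$ to $Z_{y_1\cdots y_k\zeta}$. This settles the case $y\notin\bH$.

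Let $y\in\bH$. For a tuple $\bm C'$ of classes $C'_i\subseteq\overline C_i$, let $Z_{\bm C'}\subseteq Z$ be defined by the conditions $x_i\in C'_i$. If $\bm C'$ is $y$-stable, put $P^y_{\bm C'}=\prod_iP^{y_i}_{C'_i}$ and $\omega(\bm C',y)=(\omega(C'_i,y_i))_i$. By (E1) and Lemma \ref{stalk},
\begin{equation}\label{strata}
E^y(Z,\mathcal I;t)=\sum_{\bm C'}P^y_{\bm C'}(t)\,E^y(Z_{\bm C'};t),\qquad\sum_{v\in Z^{yF}}\Tr(yF\mid\mathcal I_v)=\sum_{\bm C'}P^y_{\bm C'}(q)\,|Z_{\bm C'}^{yF}|,
\end{equation}
where $\bm C'$ runs over the $y$-stable tuples.

We count $Z_{\bm C'}^{yF}$ for $K=\Fb$. Given $\zeta\in\bm\mu_n$, choose $\alpha_i$ with $\alpha_i^{q-1}=y_i$ and $\alpha_1\cdots\alpha_k=\zeta^{-1}$. This is possible because $y_1\cdots y_k=1=\zeta^{q-1}$. Replace $x_i$ by $\alpha_ix_i$, and lift the $A_j,B_j$ to $\GL_n(\F_q)$ in all $(q-1)^{2g}$ ways. By Remark \ref{twist}, the $yF$-fixed points of $Z_{\bm C'}\cap Z_\zeta$ become the solutions counted in Proposition \ref{GL}(b) for the generic tuple $(\alpha_iC'_i)_i$. Hence $|Z^{yF}_{\bm C'}|$ is the value at $t=q$ of
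\begin{equation}\label{count}
n\,(t-1)^{-2g}\,E(G;t)\,N_{\omega(\bm C',y)}(t).
\end{equation}

The same count holds for the powers of $y$ and over the finite extensions of $\F_q$. If $K=\C$, let $\mathcal O$ be generated by $1/n$, by $\bm\mu_n$, by the eigenvalues, and by the inverses of the finitely many numbers whose non-vanishing says that the eigenvalues are non-zero, distinct and generic. Rank conditions define $Z_{\bm C'}$ over $\mathcal O$, and the count holds after every $\mathcal O\to\F_Q$. In both cases $\langle y\rangle$ acts freely, and (\ref{count}) depends on $y$ only through the group it generates. By Lemma \ref{twistedkatz}, $E^y(Z_{\bm C'};t)$ equals (\ref{count}).

In view of (\ref{strata}), this proves the last assertion. The formula for $E^y(Z,\mathcal I;t)$ follows too, since Lemma \ref{stalk} and (\ref{euler}) give
\begin{align*}
\sum_{\bm C'}P^y_{\bm C'}(t)\,N_{\omega(\bm C',y)}(t)&=(-1)^{kn}\,t^{d_{\bm\omega}-1}(t-1)^2\Big\langle\Log\Xi,s_{\bm\omega_{o(y)}}\Big[\frac{\mathbf x}{t-1}\Big]\Big\rangle\\
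&=t^{d_{\bm\omega}}\,\HH_{g,\bm\omega_{o(y)}}\Big(\sqrt t,\frac1{\sqrt t}\Big).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The following interpretations are not needed in the proofs. By the proof of Lemma \ref{transversal}, a non-empty $\mathcal M$ has dimension $2d_{\bm\omega}-2g$. The integer $2d_{\bm\omega}$ is the one written $\dim\mathcal M$ in the introduction of \cite{LS}. By \cite[Theorem 1.1]{L1}, the $Z_\zeta$ are all empty or all irreducible. As $\bA$ permutes them with $\iota$ orbits, a non-empty $\mathcal M$ has $\iota$ irreducible components.
\end{remark}

\section{Character-sheaves on $\SL_n$}\label{sec-SL}

In this section $K=\Fb$, and $C$ is one of the $C_i$, with image $\cC$ in $\PGL_n$.

\subsection{Definition}\label{sec-cs}

Let $T\subset\GL_n$ be the diagonal torus and $T'=T\cap\SL_n$. For $a\in\Fb^\times$, let $\cK_a$ be the Kummer local system on $\mathbb G_m$ whose characteristic function over $\F_{q^l}$ is $(a,\cdot)_l$ whenever $a\in M_l$. For $s\in T$, put $\cK_s=\boxtimes_j\cK_{s_j}$. Then $F^*\cK_s=\cK_{F(s)}$ and $w^*\cK_s=\cK_{w^{-1}(s)}$ for $w\in S_n$. The restriction $\cK_s|_{T'}$ does not change when $s$ is multiplied by a scalar. All these isomorphisms are normalized to be the identity on the stalk at $1$.

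Let $T\xleftarrow{\rho}\widetilde{\GL}_n\xrightarrow{\pi}\GL_n$ be the Grothendieck--Springer correspondence, and put $\Ind\cK_s=R\pi_*\rho^*\cK_s$. Its restriction to $\SL_n$ is the complex induced from $\cK_s|_{T'}$. Both complexes are the intersection complexes of their restrictions to the regular semisimple locus, over which $\pi$ is an $S_n$-torsor. Therefore the stabilizer of $\cK_s|_{T'}$ in $S_n$ acts on $(\Ind\cK_s)|_{\SL_n}$. For the same reason, an isomorphism $(wF)^*\cK_s\cong\cK_s$ gives a Weil structure on $\Ind\cK_s$.

\begin{theorem}[{Lusztig \cite[Theorem 8.5]{CS2}\cite{Lu90}, Shoji \cite[Theorem 5.5]{Sh}}]\label{shoji}
Let $\cK$ be a $wF$-stable Kummer local system on $T$, with characteristic function $\theta$ on $T^{wF}$. The characteristic function of $\Ind\cK$, for the corresponding Weil structure, is the Deligne--Lusztig character attached to $(T^{wF},\theta)$.
\end{theorem}

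Now let $s\in T$ have the eigenvalues of $C$, arranged in blocks of sizes $n_a=|\lambda_C(a)|$. For $y\in A(C)$ put $W_y=\{w\in S_n\mid w(s)=ys\}$. Then $W_1=\prod_aS_{n_a}$, and the union of the $W_y$ is a group $W_C=W_1\rtimes A(C)$, in which $A(C)$ permutes the blocks. Let $V_\lambda$ be the irreducible representation of the symmetric group attached to $\lambda$, with $V_{(m)}$ trivial. The group $W_C$ acts on $V=\bigotimes_aV_{\lambda_C(a)'}$, with $A(C)$ permuting the factors. For a character $\chi$ of $A(C)$, put
$$
\mathcal X_{\cC,\chi}=\Hom_{W_C}\big(V\otimes\chi,\ (\Ind\cK_s)|_{\SL_n}\big),
$$
with the Weil structure coming from $F(s)=s$.

\begin{remark}
By Frobenius reciprocity, $\mathcal X_{\cC,\chi}$ is the simple constituent of $(\Ind\cK_s)|_{\SL_n}$ attached by Clifford theory to $(V,\chi)$. This is the character-sheaf of \cite[\S6.3, \S7.2]{LS}, placed in degree $0$ on the regular semisimple locus.

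The labelling by $\chi$ involves two conventions, and neither affects Theorem \ref{main}. Exchanging left and right actions replaces $\chi$ by $\chi^{-1}$, which is harmless by Lemma \ref{lem-delta}. One may also twist the action of $A(C)$ on $V$ by $y\mapsto\varepsilon(\omega(C,y))$. This turns the $R[s'_{\alpha_yC}]$ below into true characters, as they are written in \cite[\S7.2]{LS}. By (\ref{sign}) it does not change the restriction of $(\chi_1,\dots,\chi_k)$ to $\bH$.
\end{remark}

\subsection{Characteristic functions}

\begin{prop}\label{trace}
For each $y\in A(C)$, choose $\alpha_y$ with $\alpha_y^{q-1}=y$. On $\SL_n(\F_q)$,
$$
\X_{\mathcal X_{\cC,\chi}}=\frac1{|A(C)|}\sum_{y\in A(C)}\chi(y)^{-1}R[s'_{\alpha_yC}].
$$
\end{prop}

\begin{proof}
Let $\phi_w$ be the trace of $w\circ F$ on the stalks of $(\Ind\cK_s)|_{\SL_n}$. The character of $V$ is rational, so
$$
\X_{\mathcal X_{\cC,\chi}}=\frac1{|A(C)|}\sum_y\chi(y)^{-1}\,\frac1{|W_1|}\sum_{w\in W_y}\Tr(w\mid V)\,\phi_w.
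$$
Fix $y$, of order $r$, and put $\alpha=\alpha_y$. For $w\in W_y$ we have $F(\alpha s)=y\alpha s=w(\alpha s)$. So $\cK_{\alpha s}$ is $wF$-stable, and it has the same restriction to $T'$ as $\cK_s$. The Weil structure on $\Ind\cK_{\alpha s}$ restricts to $w\circ F$ on $\SL_n$, because both come from the normalized $wF$-structure on $\cK_s|_{T'}$. By Theorems \ref{shoji} and \ref{green}(a),
$$
\phi_w=R\Big[\prod_cp_{l_c,\alpha a_c}\Big],
$$
where $c$ runs over the cycles of $w$, $l_c$ is the length of $c$, and $a_c$ is a coordinate of $s$ on $c$.

The average over $W_y$ of $\Tr(w\mid V)\prod_cp_{l_c,\alpha a_c}$ is a product over the $\langle y\rangle$-orbits of eigenvalues. Consider the orbit of $a$, and let $f=\alpha a\langle y\rangle\in\Phi$. The restriction $v$ of $w^r$ to the block $a$ is uniformly distributed in $S_{n_a}$. On the $r$ blocks of the orbit, the cycle lengths of $w$ are $r$ times those of $v$. The trace of $w$ on $V_{\lambda_C(a)'}^{\otimes r}$ is the trace of $v$ on $V_{\lambda_C(a)'}$. Writing $p_v$ for the power sum indexed by the cycle type of $v$, the orbit thus contributes
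$$
\frac1{n_a!}\sum_{v\in S_{n_a}}\Tr(v\mid V_{\lambda_C(a)'})\,p_v(\mathbf x_f)=s_{\lambda_C(a)'}(\mathbf x_f).
$$
The product of these factors is $s'_{\alpha C}$.
\end{proof}

\section{The main result}\label{sec-main}

We now prove Theorem \ref{main}. By Lemma \ref{lem-delta} it is enough to obtain the formulas with $\HH_g^{\chi^{-1}}$ in place of $\HH_g^\chi$.

\subsection{Cohomology and convolution for $\PGL_n$}

\begin{proof}[Proof of (i) and (ii)]
By (E2) and (\ref{isotypic}),
$$
IE(\mathcal M,\mathcal E_\chi;t)=\frac1{E(G;t)\,|\bA|}\sum_{y\in\bA}\chi(y)^{-1}E^y(Z,\mathcal I;t).
$$
Proposition \ref{cover} gives (i).

Let $g=0$ and $K=\Fb$. By the definition of convolution and (\ref{isotypic}), the left-hand side of (ii) is
$$
\frac1{|G^F|}\sum_{x\in X^F}\X_{\IC(Y,\mathcal L_\chi)}(x)=\frac1{|G^F|\,|\bA|}\sum_{y\in\bA}\chi(y)^{-1}\sum_{v\in Z^{yF}}\Tr(yF\mid\mathcal I_v).
$$
By the last assertion of Proposition \ref{cover}, this is $IE(\mathcal M,\mathcal E_\chi;q)$.
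\end{proof}

\subsection{Tensor products for $\SL_n$}

\begin{proof}[Proof of (iii)]
By Proposition \ref{trace}, the left-hand side is $|\bA|^{-1}\sum_{y\in\bA}\chi(y)^{-1}I_y$, where
$$
I_y=\Big\langle\prod_iR[s'_{\alpha_iC_i}],1\Big\rangle_{\SL_n(\F_q)},\qquad\alpha_i^{q-1}=y_i.
$$
The function $\sum_{\beta\in\F_q^\times}(\beta,\det x)_1$ equals $q-1$ on $\SL_n(\F_q)$ and $0$ elsewhere. So the second formula of (\ref{central}) gives
$$
I_y=\sum_{\alpha_k}\Big\langle\prod_iR[s'_{\alpha_iC_i}],1\Big\rangle_{\GL_n(\F_q)},
$$
where $\alpha_1,\dots,\alpha_{k-1}$ are fixed and $\alpha_k$ now runs over all solutions of $\alpha_k^{q-1}=y_k$. Then $\zeta=\alpha_1\cdots\alpha_k$ runs over all solutions of $\zeta^{q-1}=y_1\cdots y_k$.

By the first formula of (\ref{central}), a term vanishes unless $\prod_i\det(\alpha_iC_i)=\zeta^n$ equals $1$. Since $n\mid q-1$, no term survives if $y\notin\bH$, and $n$ terms survive if $y\in\bH$. For each of these, $(\alpha_iC_i)_i$ is generic of type $\bm\omega_{o(y)}$ by Remark \ref{twist}. Proposition \ref{GL}(a) and (\ref{sign}) give $I_y=n\,\HH_{0,\bm\omega_{o(y)}}(0,\sqrt q)$ for $y\in\bH$, which proves (iii).
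\end{proof}

\section{An example with $n=2$}\label{sec-ex}

We check the normalizations in one case. Take $g=0$, $k=4$ and $q$ odd. Let $C_1=C_2=C_3$ be the class of $\mathrm{diag}(1,-1)$, and let $C_4$ be the class of $\mathrm{diag}(c,-c^{-1})$, where $c\in\F_q^\times$ and $c^4\neq1$. Then $|\bA|=8$ and $|\bH|=4$. The function $\HH_{0,\bm\omega_{o(y)}}$ is $z^2+w^2+4$ for $y=1$, and $z^2+w^2$ for the other $y\in\bH$ (see \cite[\S4.4]{LS}). If $e$ of the characters $\chi_1,\chi_2,\chi_3$ are non-trivial, then
$$
\HH_0^\chi(z,w)=\begin{cases}z^2+w^2+1&\text{if }e=0,3,\\1&\text{if }e=1,2.\end{cases}
$$

By Proposition \ref{trace}, the two functions attached to $\cC_1$ are $\frac12(R_+\pm R_-)$, where $R_+$ and $R_-$ are the Deligne--Lusztig characters of the quadratic characters of the split and non-split tori of $\SL_2$. Their values at the identity are $1$ and $q$, as in \cite[\S9.6]{LS}. The function attached to $\cC_4$ is a principal series character.

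In the left-hand side of (iii), the central elements contribute $\frac{q^e+q^{3-e}}{q(q-1)}$ and the regular semisimple elements contribute $-\frac2{q-1}$. The other elements contribute $\frac1q$ if $e=0,3$, and $0$ if $e=1,2$. The total is $q+1$ in the first case and $1$ in the second, which is $\HH_0^\chi(0,\sqrt q)$.

\end{document}
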